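\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calM}{\mathcal M}
\newcommand{\Sr}{\mathcal S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf r}
\renewcommand{\Re}{\operatorname{Re}}

\title[Core operators of principal polydisc submodules]
{Schatten Classes, Corner Exponents, and Core Operators of Principal Polydisc Submodules}
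\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a polynomial in $n$ variables, and let $C_{[p]}$ be the core
operator of the submodule of $H^2(\mathbb D^n)$ that it generates. For $n=2$
this operator is Hilbert--Schmidt by a theorem of Yang. We determine, up to an
absolute factor, the Schatten exponent that replaces $2$ in higher dimension.
We prove that $C_{[p]}\in\mathcal S_q$ for every $q>2\lfloor n/2\rfloor$, and
that $C_{[p]}$ is Hilbert--Schmidt on the tridisc. Both bounds depend on $p$
only through its degree. Conversely, whenever $q\geq1$ and $n\geq175q$, there
is a polynomial of degree at most one in each variable whose core operator is
not in $\mathcal S_q$. Thus Yang's theorem fails on high-dimensional
polydiscs, and the optimal exponent grows linearly with the dimension. The
upper bounds come from dilation semigroups on $[p]$. The counterexample comes
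from tensor powers of a Dirichlet problem on a triangle.
\end{abstract}

\maketitle

\section{Introduction}

Multiplication by the coordinate functions makes $H^2(\D^n)$ a Hilbert module
over $\C[z_1,\ldots,z_n]$. For $n\geq2$ its submodules are not parametrized by
inner functions, and they are studied through operators built from the
restricted shifts. The core operator is the most basic of these, since it
determines the submodule; see \cite{Guo,GuoYang,YangSurvey}.

Let $\calM\subset H^2(\D^n)$ be a submodule and let $P$ be the orthogonal
projection onto it. Write $Z_i$ for multiplication by $z_i$, and put
$\Delta_iT=T-Z_iTZ_i^*$. The wandering projections and the core (or defect)
operator are
\[
 P_i=\Delta_iP=P_{\calM\ominus z_i\calM},\qquad
 C_{\calM}=\Delta_1\cdots\Delta_nP
 =\sum_{S\subset\{1,\ldots,n\}}(-1)^{|S|}P_{z_S\calM},
\]
where $z_S=\prod_{i\in S}z_i$. The integral kernel of $C_{\calM}$ is the
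quotient of the reproducing kernel of $\calM$ by the Szeg\H{o} kernel. One
calls $\calM$ Hilbert--Schmidt if $C_{\calM}$ is in the Schatten class $\Sr_2$.

The numerical invariants of bidisc submodules rest on Yang's theorem that
polynomially generated submodules of $H^2(\D^2)$ are Hilbert--Schmidt
\cite{Yang1999,Yang2001}. Wang, Zhao and Zhu \cite{WangZhaoZhu} extended it to
finitely generated submodules containing a non-zero polynomial. For a
homogeneous generator $p$, Lu and Zu \cite{LuZu} expressed the core spectrum of
the principal submodule $[p]$ through Verblunsky coefficients. They bounded
$\|C_{[p]}\|_{\HS}$ in terms of the degree, showed that no absolute bound
exists, and asked for the Schatten threshold
\[
 \tau(p)=\inf\{q>0:C_{[p]}\in\Sr_q\}
\]
of a general polynomial in two variables. Luo, Yang and Zu \cite{LuoYangZu}
have since proved that every principal submodule of $H^2(\D^2)$ is
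Hilbert--Schmidt, and that a submodule with two generators need not be.

These arguments go through cross-commutators or the fringe operator, and they
are specific to two variables. For $n\geq3$ the cross-commutators are typically
not compact (compare \cite{Sarkar}), as $[z_1-z_2]\subset H^2(\D^3)$ already
shows. As far as we know, it has been open whether $C_{[p]}$ is even compact
for every polynomial in three or more variables. Our first theorem, proved in
Sections~\ref{sec:dilation}--\ref{sec:tridisc}, settles this with no
assumption on the zero set.

\begin{theorem}[Schatten bound]\label{thm:upper}
Let $n\geq2$, and let $0\neq p\in\C[z_1,\ldots,z_n]$ have degree at most $d$
in each variable. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C_{[p]}\in\Sr_q$ for every $q>2\lfloor n/2\rfloor$, with norm bounded
      in terms of $n$, $d$ and $q$;
\item if $n=3$, then $[p]$ is Hilbert--Schmidt, and $\|C_{[p]}\|_{\HS}$ is
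      bounded in terms of $d$.
\end{enumerate}
\end{theorem}

Part (i) is a polydisc counterpart of the Arveson--Douglas phenomenon on the
ball, where the commutators of the restricted shifts lie in $\Sr_q$ for $q>n$.
That was proved for principal submodules in \cite{GuoWang,DouglasWang}, and
recently in general in \cite{BruceDorOn,DFT1,DFT2}. On the ball, the dependence
on $n$ is inherited from the ambient module. The polydisc has no such evident
obstruction. The core operator of $H^2(\D^n)$ has rank one, and tensor products
of Hilbert--Schmidt submodules are Hilbert--Schmidt. One might therefore expect
Yang's theorem to hold in every dimension. Our second theorem shows that
neither $\Sr_2$ nor any other fixed Schatten class suffices.

\begin{theorem}[Failure of the Hilbert--Schmidt property]\label{thm:lower}
Put
\begin{gather*}
 X=(z_1-z_2)(1-z_3),\qquad Y=(z_3-z_1)(1-z_2)+(z_3-z_2)(1-z_1),\\
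 f_0=X+iY,\qquad f_1=\tfrac12X+2iY.
\end{gather*}
Let $q\geq1$, and let $k\geq56q$ be an integer. For $K>0$ consider the
polynomial
\begin{equation}\label{eq:pK}
 p_K=y_0\prod_{j=1}^kf_0(z^{(j)})+\sqrt K\,y_1\prod_{j=1}^kf_1(z^{(j)})
\end{equation}
in the $3k+2$ variables $y_0,y_1$ and $z^{(1)},\ldots,z^{(k)}\in\C^3$. Then
$C_{[p_K]}\notin\Sr_q$ for some $K>0$.
\end{theorem}

The polynomial $p_K$ has degree one in each variable. Adding a variable on
which the generator does not depend tensors the core operator with a rank-one
projection. Hence $H^2(\D^n)$ has a principal polynomial submodule that is not
Hilbert--Schmidt for every $n\geq338$. Moreover,
$3\lceil56q\rceil+2\leq175q$ for $q\geq1$, and $\tau(z_1-z_2)=1$ by
\cite[Theorem~5.1]{LuZu}. The two theorems therefore give the order of growth
of the optimal exponent.

\begin{corollary}[Linear growth]\label{cor:linear}
Let $\tau_n$ be the supremum of $\tau(p)$ over all non-zero polynomials in
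$n\geq2$ variables. Then
\[
 \max\Bigl\{1,\frac n{175}\Bigr\}\leq\tau_n\leq2\Bigl\lfloor\frac n2\Bigr\rfloor .
\]
\end{corollary}

The proof of Theorem~\ref{thm:upper} starts from the maps $pg\mapsto pg_r$,
which dilate one variable of the cofactor and leave the generator fixed. They
are almost contractive for $r$ near $1$. This forces $[p]\ominus z_i[p]$ to
concentrate on monomials of low degree in $z_i$, and it lets us factor the core
operator through all $n$ faces of the cone of exponents.

Theorem~\ref{thm:lower} is proved in Sections~\ref{sec:triangle} and
\ref{sec:tensor}. After a Laplace transform, the weight $|f_0|^2+t|f_1|^2$
becomes a second-order Dirichlet problem on a family of triangles. For complex
$t$ near $-1$, the interaction between two vertices decays like a very small
power of their distance. A complex weight does not define a submodule. However,
the positive weights in the $k$th tensor power control all $t$ with
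$|\arg t|<\pi-\pi/k$, and this is enough.

We have not optimized the constants. Section~\ref{sec:problems} lists what
remains open, including the dimensions $4\leq n\leq337$ and upper bounds for
non-principal ideals.

Inner products are linear in the first argument. In
Sections~\ref{sec:dilation}--\ref{sec:tridisc} we fix $\calM=[p]$, where $p$
has degree at most $d\geq1$ in each variable. There, constants implied by
$\lesssim$ depend only on $n$, $d$ and the exponents under discussion.

\section{Dilation of the cofactor and the wandering spaces}\label{sec:dilation}

We begin in one variable, with the classical device of reflecting zeros in the
unit circle. Write $g_r(z)=g(rz)$, and let $\|\cdot\|$ be the norm of
$L^2(\T)$.

\begin{lemma}[Dilation inequalities]\label{lem:one}
Let $p$ and $g$ be polynomials in one variable with $\deg p\leq d$. Then
\begin{align}
 \|pg_r\|&\leq r^{-d/2}\|pg\|, &&0<r<1,\label{eq:one-a}\\
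 \|p_{1/r}\,g_r\|&\leq4^d\|pg\|, &&\tfrac12\leq r<1,\label{eq:one-b}\\
 \|p\|_\infty\|g_r\|&\leq2^d(1-r)^{-d}\|pg\|, &&0\leq r<1.\label{eq:one-c}
\end{align}
\end{lemma}

\begin{proof}
Write $p$ as a constant $c$ times at most $d$ factors, each of the form
$z-\beta$ or $1-\overline\beta z$ with $|\beta|\leq1$. Let
$\widetilde p=c\prod(1-\overline\beta z)$. Then $|\widetilde p|=|p|$ on $\T$,
so
\[
 \|\widetilde p_r\,g_r\|\leq\|\widetilde pg\|=\|pg\|.
\]
For $z\in\T$,
\[
 |1-r\overline\beta z|^2-r|1-\overline\beta z|^2=(1-r)(1-r|\beta|^2)\geq0,
 \qquad |1-r\overline\beta z|\geq1-r.
\]
The first relation gives $|p|\leq r^{-d/2}|\widetilde p_r|$ on $\T$, which
proves \eqref{eq:one-a}. If $r\geq1/2$, replacing $z$ by $z/r$ changes each
factor of $p$ by at most $2(1-r)$. Thus
$|p_{1/r}|\leq(\sqrt2+2)^d|\widetilde p_r|$ on $\T$, which proves
\eqref{eq:one-b}. Finally, $\|p\|_\infty\leq2^d|c|$ and
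$|\widetilde p_r|\geq(1-r)^d|c|$ on $\T$, which gives \eqref{eq:one-c}.
\end{proof}

Return to $n$ variables. Let $N_iz^\alpha=\alpha_iz^\alpha$, let $E_i(k)$ be
the projection onto the closed span of the monomials with $\alpha_i<k$, and put
\[
 Q_i=E_i(d+1).
\]
For a polynomial $g$ and $0\leq r<1$ define
\[
 D_{i,r}(pg)=p\cdot g(z_1,\ldots,rz_i,\ldots,z_n),\qquad \Lambda_i=D_{i,0}.
\]
Apply Lemma~\ref{lem:one} in $z_i$ and integrate over the other variables on
the torus. This shows that $D_{i,r}$ extends to a bounded operator on $\calM$,
and that
\begin{equation}\label{eq:D-bounds}
 \|D_{i,r}\|\leq r^{-d/2},\qquad
 \|r^{-N_i}D_{i,r^2}\|\leq4^d\ \ (r\geq\tfrac12),\qquad
 \|\Lambda_i\|\leq2^d.
\end{equation}
These operators commute with one another, $D_{i,r}D_{i,r'}=D_{i,rr'}$, and
$D_{i,r}$ commutes with $Z_j$ for $j\neq i$. Checking on $p\,\C[z]$, we also
find
\begin{equation}\label{eq:D-algebra}
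 (I-D_{i,r})\calM\subset z_i\calM,\qquad
 \Lambda_i(z_i\calM)=\{0\},\qquad Q_i\Lambda_i=\Lambda_i.
\end{equation}
If $h\in\calM\ominus z_i\calM$, then $D_{i,r}h-h$ is orthogonal to $h$.
Consequently,
\begin{equation}\label{eq:jackson}
 \|D_{i,r}h-h\|^2=\|D_{i,r}h\|^2-\|h\|^2\leq(r^{-d}-1)\|h\|^2.
\end{equation}

\begin{proposition}[Concentration near a face]\label{prop:tail}
For $\Lambda\in\{I,\Lambda_1,\ldots,\Lambda_n\}$, every $i$ and every $k\geq1$,
\[
 \|(I-E_i(k))\Lambda P_i\|\lesssim k^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $h\in\calM\ominus z_i\calM$ be a unit vector. Put $r_j=\exp(-2^{-j})$ and
$D_j=D_{i,r_j}$, so that $D_{j-1}=D_j^2$. By \eqref{eq:jackson},
$\|(I-D_j)h\|\lesssim2^{-j/2}$. Hence
\[
 \Lambda h=D_0\Lambda h+\sum_{j\geq1}D_j\Lambda(I-D_j)h.
\]
The second estimate in \eqref{eq:D-bounds} gives
$\|(I-E_i(k))D_j\|\leq4^dr_{j+1}^k$. Therefore
\[
 \|(I-E_i(k))\Lambda h\|\lesssim\sum_{j\geq0}2^{-j/2}\exp(-k2^{-j-1})
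 \lesssim k^{-1/2}.\qedhere
\]
\end{proof}

\section{Face factorization and the Schatten bound}\label{sec:schatten}

Put $W_i=I+N_i$. Call a bounded operator $T$ on $H^2(\D^n)$ \emph{regular} if
$W_i^sTW_i^{-s}$ is bounded for every $i$ and every $s\in(-1/2,1/2)$. The
regular operators form an algebra containing $Z_j$, $Z_j^*$ and $Q_j$.

\begin{lemma}[Weighted bounds]\label{lem:regular}
For $\Lambda\in\{I,\Lambda_1,\ldots,\Lambda_n\}$ the operator $T=\Lambda P$ is
regular, and $\|W_i^sTW_i^{-s}\|\lesssim1$ for each $|s|<1/2$.
\end{lemma}

\begin{proof}
Fix $i$ and write $E(k)=E_i(k)$. We claim that
\begin{equation}\label{eq:offdiag}
 \|(I-E(k))TE(l)\|+\|E(l)T(I-E(k))\|\lesssim(l/k)^{1/2},
 \qquad k\geq2l\geq2.
\end{equation}
If $\Lambda=\Lambda_i$, then $T=Q_i\Lambda_iP_i$ by \eqref{eq:D-algebra}, and
the claim follows from Proposition~\ref{prop:tail}.

Otherwise $\Lambda$ commutes with $Z_i$. The projection onto
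$\calM\ominus z_i^l\calM$ is $R=\sum_{t<l}Z_i^tP_iZ_i^{*t}$, and its summands
are mutually orthogonal. Hence
\[
 \|(I-E(k))\Lambda R\|^2\leq\sum_{t<l}\|(I-E(k-t))\Lambda P_i\|^2\lesssim l/k,
\]
and the same bound holds with $I$ in place of $\Lambda$. Since
$TE(l)=\Lambda RE(l)$ and $E(l)T=E(l)\Lambda R$, this proves
\eqref{eq:offdiag}.

Let $\Pi_a$ be the spectral projection of $W_i$ for $[2^a,2^{a+1})$. By
\eqref{eq:offdiag} and the boundedness of $T$,
\[
 \|\Pi_aW_i^sTW_i^{-s}\Pi_b\|\lesssim2^{-(1/2-|s|)|a-b|}.
\]
Schur's test completes the proof.
\end{proof}

For $S\subset\{1,\ldots,n\}$ consider the self-adjoint operator
$C_S=(\prod_{i\in S}\Delta_i)P$.

\begin{proposition}[Factorization through the faces]\label{prop:faces}
If $S\neq\varnothing$, then
\begin{equation}\label{eq:one-face}
 C_S=\sum_{i\in S}C_SQ_iT_{S,i},\qquad
 T_{S,i}=\Lambda_i\prod_{j\in S,\ j<i}(I-\Lambda_j)\,P.
\end{equation}
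Consequently $C_S$ is a sum of at most $2^{|S|}|S|!$ products
\begin{equation}\label{eq:word}
 T_0Q_{i_1}T_1Q_{i_2}\cdots Q_{i_m}T_m,
\end{equation}
where $i_1,\ldots,i_m$ is an ordering of $S$ and each $T_j$ is regular, with
weighted norms $\lesssim1$.
\end{proposition}

\begin{proof}
The operator $C_S=\sum_{S'\subset S}(-1)^{|S'|}P_{z_{S'}\calM}$ vanishes on
$\calM^\perp$ and on $z_S\calM$. The product $\prod_{i\in S}(I-\Lambda_i)$
keeps only those monomials of the cofactor that are divisible by $z_S$, so it
maps $\calM$ into $z_S\calM$. Thus
\[
 C_S=C_S\Bigl(I-\prod_{i\in S}(I-\Lambda_i)\Bigr)P.
\]
Telescoping the product and using $\Lambda_i=Q_i\Lambda_i$ gives
\eqref{eq:one-face}.

By Lemma~\ref{lem:regular}, both $C_\varnothing=P$ and $T_{S,i}$ are regular.
Substitute $C_S=C_{S\setminus\{i\}}-Z_iC_{S\setminus\{i\}}Z_i^*$ in the $i$th
term of \eqref{eq:one-face}. The second assertion follows by induction on
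$|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(i)}]
Choose $0<s<1/2$ with $sq>\lfloor n/2\rfloor$. It suffices to estimate one
product \eqref{eq:word} with $m=n$. Let $t=\lfloor n/2\rfloor+1$, and write the
product as $UQ_{i_t}V$. The sets
\[
 S'=\{i_1,\ldots,i_{t-1}\},\qquad S''=\{i_{t+1},\ldots,i_n\}
\]
have at most $\lfloor n/2\rfloor$ elements each.

For $i\in S'$ we have $U=U'Q_iT$ with $T$ regular, so
\[
 UW_i^s=U'(Q_iW_i^s)(W_i^{-s}TW_i^s)
\]
is bounded. Put $W_{S'}=I+\sum_{i\in S'}N_i$. Since
$W_{S'}^{2s}\leq\sum_{i\in S'}W_i^{2s}$, the operator $UW_{S'}^s$ is bounded.
In the same way $W_{S''}^sV$ is bounded. Now
\[
 UQ_{i_t}V=(UW_{S'}^s)\,(W_{S'}^{-s}Q_{i_t}W_{S''}^{-s})\,(W_{S''}^sV).
\]
The middle factor is diagonal in the monomial basis. The $q$th power of its
$\Sr_q$ norm is
\[
 (d+1)\sum_{\alpha\in\N_0^{S'}}(1+|\alpha|)^{-sq}
      \sum_{\beta\in\N_0^{S''}}(1+|\beta|)^{-sq}<\infty.\qedhere
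\]
\end{proof}

\section{The Hilbert--Schmidt endpoint on the tridisc}\label{sec:tridisc}

Let $n=3$ and normalize $\|p\|_\infty=1$. The preceding argument gives every
exponent $q>2$. To reach $q=2$ we need a small power gain, which we obtain from
a prediction problem along one face.

Fix $\Lambda\in\{I,\Lambda_2\}$ and $0\leq b\leq d$. For $a,c\in\mathbb Z$ let
$F(a,c)=F_{\Lambda,b}(a,c)$ be the squared norm of the functional
\[
 \calM\ni h\longmapsto\langle\Lambda h,z_1^az_2^bz_3^c\rangle_{L^2(\T^3)}.
\]
Because $\Lambda$ commutes with $Z_1$ and $Z_3$, the restrictions of this
functional to $z_1^l\calM$ and $z_3^l\calM$ have squared norms $F(a-l,c)$ and
$F(a,c-l)$. Thus $F$ is non-decreasing in both arguments. Put
$F_\infty=\sup F\leq4^d$.

\begin{lemma}[A power rate of convergence]\label{lem:rate}
There is $\eps=\eps(d)>0$ such that $F_\infty-F(k,k)\lesssim k^{-\eps}$ for
$k\geq1$.
\end{lemma}

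\begin{proof}
Let $\mathscr L\subset L^2(\T^3)$ be the closed span of the Laurent monomials
with $\alpha_2\geq0$, and let $\calM_\infty$ be the closure of $p\mathscr L$.
The spaces $\calM_k=(z_1z_3)^{-k}\calM$ increase, and their union is dense in
$\calM_\infty$. The operators $D_{2,r}$ extend to $\calM_\infty$ with the same
bounds, and \eqref{eq:jackson} holds on $\calM_\infty\ominus z_2\calM_\infty$.
They commute with the unitary multiplications by $z_1$ and $z_3$, and hence
with all bounded functions of $(z_1,z_3)$.

Let $u\in\calM_\infty$ represent the functional
$h\mapsto\langle\Lambda h,z_2^b\rangle$. Then $\|u\|\leq2^d$ and
\begin{equation}\label{eq:F-dist}
 F_\infty-F(k,k)=\operatorname{dist}(u,\calM_k)^2.
\end{equation}
We first show that for $0<\delta\leq1/2$ there is $g\in\mathscr L$ with
\begin{equation}\label{eq:approx}
 \|u-pg\|\lesssim\delta^{1/(4d)},\qquad\|g\|\lesssim\delta^{-d-1}.
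\end{equation}

The vector $u$ is orthogonal to $z_2^{d+1}\calM_\infty$. It is therefore an
orthogonal sum $\sum_{t\leq d}z_2^th_t$ with
$h_t\in\calM_\infty\ominus z_2\calM_\infty$. Take $r=1-\delta$. Since
$D_{2,r}(z_2^th_t)=r^tz_2^tD_{2,r}h_t$, estimate \eqref{eq:jackson} gives
$\|u-D_{2,r}u\|\lesssim\delta^{1/2}$.

Let $\chi$ be the indicator function of
\[
 \bigl\{(z_1,z_3)\in\T^2:\ \max_{z_2\in\T}|p(z_1,z_2,z_3)|<\delta\bigr\}.
\]
This set has measure $\lesssim\delta^{1/(2d)}$. Indeed, the factorization in
the proof of Lemma~\ref{lem:one} shows that a polynomial $f$ in one variable of
degree at most $d$ satisfies $|f|\geq\delta^{1/2}\|f\|_\infty$ outside a subset
of $\T$ of measure $\lesssim\delta^{1/(2d)}$. Starting from a point where
$|p|=1$, apply this first in $z_3$ and then in $z_1$. Now
\[
 \|\chi u\|^2=\langle\chi u,u\rangle
 =\langle\Lambda(\chi u),\chi z_2^b\rangle\leq2^d\|\chi u\|\,\|\chi\|,
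\]
so $\|\chi u\|\lesssim\delta^{1/(4d)}$.

Choose Laurent polynomials $g_j\in\mathscr L$ with $pg_j\to u$. By
\eqref{eq:one-c}, the functions $(1-\chi)g_j(z_1,rz_2,z_3)$ converge to some
$g\in\mathscr L$ with $\|g\|\leq2^d\delta^{-d-1}\|u\|$. Then
$pg=(1-\chi)D_{2,r}u$, and \eqref{eq:approx} follows.

To pass from $\mathscr L$ to $\calM_k$ we use Landweber's iteration
\cite{Landweber}. Let $A:\mathscr L\to\calM_\infty$ be multiplication by $p$;
it is a contraction. By the definition of $u$, the vector $A^*u$ is a Laurent
polynomial whose exponents in $z_1$ and $z_3$ are at least $-d$. The operator
$A^*A$ is the compression of multiplication by $|p|^2$, so it lowers each
exponent by at most $d$. Hence
\[
 u-(I-AA^*)^mu=A\sum_{j<m}(I-A^*A)^jA^*u\in\calM_{md}.
\]
Since $x^{1/2}(1-x)^m\leq m^{-1/2}$ on $[0,1]$, we obtain
\[
 \operatorname{dist}(u,\calM_{md})\leq\|(I-AA^*)^mu\|
 \leq\|u-Ag\|+m^{-1/2}\|g\|.
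\]
Now take $\delta=\frac12m^{-1/(4d+4)}$ in \eqref{eq:approx} and apply
\eqref{eq:F-dist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(ii)}]
We first reduce the theorem to the estimate
\begin{equation}\label{eq:crux}
 \|Q_1P_2Q_3\|_{\HS}\lesssim1
\end{equation}
and its versions with permuted indices. By \eqref{eq:one-face} and symmetry, it
suffices to bound $C_{\calM}Q_3$. As $Z_3^*Q_3=Q_3Z_3^*Q_3$, it suffices to
bound $C_{\{1,2\}}Q_3$. The adjoint of \eqref{eq:one-face} reduces this to
$Q_iC_{\{1,2\}}Q_3$ for $i=1,2$. Finally,
\[
 Q_1C_{\{1,2\}}Q_3=Q_1P_2Q_3-Q_1Z_1(Q_1P_2Q_3)Z_1^*,
\]
and there is a similar identity for $i=2$.

By \eqref{eq:D-algebra}, $P_2=P_2Q_2\Lambda_2P$. Thus
\[
 Q_1P_2Q_3=UV,\qquad U=Q_1P_2Q_2,\quad V=Q_2\Lambda_2PQ_3.
\]
Choose $0<s<1/2$ with $2s+\eps>1$, where $\eps$ is given by
Lemma~\ref{lem:rate}. By Lemma~\ref{lem:regular}, both $UW_1^s$ and $W_3^sV$
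are bounded. Let $\Pi$ be the projection onto the monomials with
$\alpha_1\geq\alpha_3$. Then
\begin{equation}\label{eq:split}
 UV=(U\Pi W_3^{-s})(W_3^sV)+(UW_1^s)\bigl(W_1^{-s}(I-\Pi)V\bigr).
\end{equation}

Both $Uz^\alpha$ and $V^*z^\alpha$ vanish unless $\alpha=(a,b,c)$ with
$b\leq d$. Since $Q_i$ annihilates $z_i^{d+1}\calM$, for such $\alpha$ we have
\begin{align*}
 \|Q_1Pz^\alpha\|^2&\leq F_{I,b}(a,c)-F_{I,b}(a-d-1,c),\\
 \|V^*z^\alpha\|^2&\leq F_{\Lambda_2,b}(a,c)-F_{\Lambda_2,b}(a,c-d-1).
\end{align*}
Also $Uz^\alpha=Q_1Pz^\alpha-Z_2Q_1PZ_2^*z^\alpha$. Telescoping, monotonicity
and Lemma~\ref{lem:rate} give
\begin{align*}
 \sum_{a\geq c}\bigl(F(a,c)-F(a-d-1,c)\bigr)
 &\leq(d+1)\bigl(F_\infty-F(c-d-1,c-d-1)\bigr)\\
 &\lesssim(c+1)^{-\eps},
\end{align*}
and the same holds with the two arguments interchanged. Therefore
\[
 \|U\Pi W_3^{-s}\|_{\HS}^2+\|V^*(I-\Pi)W_1^{-s}\|_{\HS}^2
 \lesssim\sum_{c\geq0}(c+1)^{-2s-\eps}<\infty.
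\]
Together with \eqref{eq:split}, this proves \eqref{eq:crux}.
\end{proof}

\section{A Dirichlet problem on the triangle}\label{sec:triangle}

We turn to the lower bound. This section treats a single block of three
variables, with $X,Y,f_0,f_1$ as in Theorem~\ref{thm:lower}.

Identify $L^2(\R_+)$ with $H^2(\D)$ by the Paley--Wiener unitary
\begin{equation}\label{eq:laplace}
 g\longmapsto\frac{\sqrt2}{1-z}\int_0^\infty g(x)
 \exp\Bigl(-x\,\frac{1+z}{1-z}\Bigr)\dd x,
\end{equation}
and identify $L^2(\R_+^3)$ with $H^2(\D^3)$ by its tensor cube. On
$C_c^\infty(0,\infty)$, differentiation corresponds to multiplication by
$(1+z)/(1-z)$. Introduce the coordinates
\[
 \xi=x_1+\tfrac12x_3,\qquad\eta=\tfrac12x_3,\qquad s=x_1+x_2+x_3,
\]
so that $\partial_\xi=\partial_1-\partial_2$ and
$\partial_\eta=2\partial_3-\partial_1-\partial_2$. The slice of $\R_+^3$ at
height $s$ is $s\Omega$, where $\Omega$ is the open triangle with vertices
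$(0,0)$, $(1,0)$ and $(\frac12,\frac12)$. Put
\[
 \ell_0=\partial_\xi+i\partial_\eta,\qquad
 \ell_1=\tfrac12\partial_\xi+2i\partial_\eta.
\]

\begin{lemma}[Differential model]\label{lem:model}
The submodule $[f_0]$ is the closure of $\ell_0C_c^\infty(\R_+^3)$. The map
$J(f_0h)=f_1h$ extends to a bounded operator $J:[f_0]\to H^2(\D^3)$ with
$J\ell_0g=\ell_1g$. The operator $B=J^*J$ satisfies $\frac14I\leq B\leq4I$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R_+^3)$ put $h=\prod_j(1+\partial_j)g$. These vectors $h$
are dense, because $v'=v$ has no non-zero solution in $L^2(\R_+)$. In
$H^2(\D^3)$ one has $g=\frac18\prod_j(1-z_j)\,h$. A direct calculation gives
$\partial_\xi g=Xh/4$ and $\partial_\eta g=Yh/4$, so $\ell_jg=f_jh/4$.

Integration by parts shows that $\langle\partial_\xi g,\partial_\eta g\rangle$
is real. Hence
\begin{equation}\label{eq:forms}
 \|\ell_0g\|^2=\|\partial_\xi g\|^2+\|\partial_\eta g\|^2,\qquad
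 \|\ell_1g\|^2=\tfrac14\|\partial_\xi g\|^2+4\|\partial_\eta g\|^2,
\end{equation}
and all the assertions follow.
\end{proof}

Fix $0<\eps<\pi$ and $t=e^{i(\pi-\eps)}$. Define $\rho$, $\omega$ and $\kappa$
by
\[
 \rho^2=\frac{1+t/4}{1+4t},\quad\Re\rho>0,\qquad
 \omega=\arctan\rho=\frac1{2i}\log\frac{1+i\rho}{1-i\rho},\qquad
 \kappa=\frac\pi\omega.
\]
The number $\omega$ is the complex angle at the two base vertices of $\Omega$
for the elliptic operator
\[
 L=\partial_\xi^2+\rho^{-2}\partial_\eta^2,
\]
and $\kappa$ is the associated corner exponent in the sense of Kondrat'ev
\cite{Kondratiev}.

\begin{lemma}[A small exponent]\label{lem:kappa}
One has $|\rho|=1/2$ and $0<\Re\kappa\leq45\pi\eps/16$.
\end{lemma}

\begin{proof}
The Blaschke factor $(1+4t)/(4+t)$ fixes $\pm1$, and its derivative has modulus
at most $5/3$ on $\T$. Its value at our $t$ is thus $e^{i(\pi-\eps')}$, where
$0<\eps'<\pi$ and $\eps'\leq5\eps/3$. It follows that
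$\rho=\frac12e^{-i(\pi-\eps')/2}$ and $0<\Re\rho\leq5\eps/12$. Hence
\[
 0<\Re\omega=\frac12\arctan\frac{2\Re\rho}{1-|\rho|^2}\leq\frac{5\eps}9,
 \qquad
 |\omega|\geq\frac12-\frac13\sum_{j\geq1}2^{-2j-1}=\frac49.
\]
Now use $\Re\kappa=\pi\Re\omega/|\omega|^2$.
\end{proof}

Holomorphic functions of $\zeta_\pm=\xi\pm i\rho\eta$ are annihilated by $L$.
On the sector $\Gamma=\{0<\eta<\xi\}$ put
\[
 h_\kappa=\zeta_+^\kappa-\zeta_-^\kappa,
\]
with principal branches. For $b=(\xi,\eta)\in s\Omega$ let $b^*=(s-\xi,\eta)$
be its mirror image. We construct the Green function of $L$ by doubling the
triangle with two different conformal structures, in the spirit of Bers's
simultaneous uniformization \cite{Bers}.

\begin{lemma}[The Green function between two vertices]\label{lem:green}
There are a function $G(a,b)$, defined for distinct $a,b\in\Omega$, and a
constant $c\neq0$ with the following properties.
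\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g\in H_0^1(s\Omega)$ and $Lg=f\in C_c^\infty(s\Omega)$, then
\[
 g(b)=\frac\rho{4\pi}\int_{s\Omega}G(a/s,b/s)f(a)\dd a.
\]
\item As $s\to\infty$, uniformly for $a,b$ in compact subsets of $\Gamma$,
\[
 G(a/s,b^*/s)=c\,s^{-2\kappa}\bigl(h_\kappa(a)h_\kappa(b)+o(1)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Glue two copies $\Omega_\pm$ of $\overline\Omega$ along their boundaries by the
identity map. The result is a topological sphere $\Sigma$. Write $a_\pm$ for
the two copies of a point $a$. We give $\Sigma$ a complex structure as follows.

In the interior of $\Omega_\pm$ use the chart $\zeta_\pm$. On each side of the
triangle, $\zeta_+=u\zeta_-+v$ for some constants $u\neq0$ and $v$. The maps
$\zeta_\pm$ have opposite orientations, because $\Re\rho>0$. Hence $\zeta_+$ on
$\Omega_+$ and $u\zeta_-+v$ on $\Omega_-$ together form a chart across the open
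side.

Near a vertex, cut $\Sigma$ along one of the two sides. Take the chart across
the other side, subtract its value at the vertex, and let $w$ be a continuous
logarithm. Then $w$ maps the cut neighbourhood onto the left end of a
horizontal strip. The two edges of the strip are identified by a translation
$w\mapsto w+2i\omega'$, where $2\Re\omega'>0$ is the width of the strip. Thus
$\exp(\pi w/\omega')$ is a conformal coordinate on the punctured neighbourhood.
Its modulus is comparable to the distance to the vertex raised to the power
$\gamma=\Re(\pi/\omega')>0$, so it extends to a chart at the vertex. At the two
base vertices $\omega'=\omega$, and the charts are $\zeta_\pm^\kappa$ and
$(1-\zeta_\pm)^\kappa$.

By the uniformization theorem, there is a biholomorphism $\Theta$ of $\Sigma$
onto the Riemann sphere with $\Theta(0,0)=0$ and $\Theta(1,0)=\infty$. For
fixed $b\in\Omega$, the cross-ratio
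\begin{equation}\label{eq:cross}
 \frac{\Theta(a_+)-\Theta(b_+)}{\Theta(a_+)-\Theta(b_-)}\cdot
 \frac{\Theta(a_-)-\Theta(b_-)}{\Theta(a_-)-\Theta(b_+)}
\end{equation}
is a continuous, non-vanishing function of
$a\in\overline\Omega\setminus\{b\}$, equal to $1$ on $\partial\Omega$. Since
$\overline\Omega\setminus\{b\}$ deformation retracts onto $\partial\Omega$, it
has a unique continuous logarithm $G(\cdot,b)$ vanishing on $\partial\Omega$.

Away from $b$, the function $G(\cdot,b)$ is locally a sum of holomorphic
functions of $\zeta_+$ and of $\zeta_-$. Near $b=(\xi_b,\eta_b)$ it differs by
such a sum from $\log\bigl((\xi-\xi_b)^2+\rho^2(\eta-\eta_b)^2\bigr)$.
Therefore
\[
 LG(\cdot,b)=\frac{4\pi}\rho\,\delta_b.
\]
The constant is found by scaling when $\rho>0$, and by analytic continuation
when $\Re\rho>0$. At distance $\varrho$ from a vertex, the gradient of
$G(\cdot,b)$ is $O(\varrho^{\gamma-1})$, which is square integrable. So
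$(1-\theta)G(\cdot,b)\in H_0^1(\Omega)$ whenever $\theta\in C_c^\infty(\Omega)$
equals $1$ near $b$.

For (i) we may assume $s=1$, by scaling. The solution $g$ is smooth in
$\Omega$ by ellipticity. Pair $Lg$ with $(1-\theta)G(\cdot,b)$ in the weak
sense and with $\theta G(\cdot,b)$ in the sense of distributions, move $L$ to
the other factor, and add. This gives (i).

For (ii), the charts at the base vertices give non-zero constants $c',c''$ with
\begin{align*}
 \Theta((a/s)_\pm)&=c's^{-\kappa}\zeta_\pm(a)^\kappa+O(s^{-2\Re\kappa}),\\
 1/\Theta((b^*/s)_\pm)&=c''s^{-\kappa}\zeta_\mp(b)^\kappa+O(s^{-2\Re\kappa}).
\end{align*}
Call the left-hand sides $u_\pm$ and $v_\pm$. For large $s$, the cross-ratio
\eqref{eq:cross} stays close to $1$ as its first argument moves along the
segment from $(0,0)$ to $a/s$. So $G$ is its principal logarithm, and
\begin{align*}
 G(a/s,b^*/s)&=\log\frac{(1-u_+v_+)(1-u_-v_-)}{(1-u_+v_-)(1-u_-v_+)}\\
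 &=(u_+-u_-)(v_--v_+)+O(s^{-4\Re\kappa}).
\end{align*}
This proves (ii) with $c=c'c''$.
\end{proof}

We now choose test vectors near the two base vertices. The function
$(\partial_\xi-i\partial_\eta)h_\kappa$ tends to $2\kappa\rho\neq0$ as
$(\xi,\eta)\to(1,0)$, that is, as $(x_1,x_3)\to(1,0)$. Fix non-negative
functions $\chi_1,\chi_2,\chi_3\in C_c^\infty(0,\infty)$ of norm one such that
$\chi_2$ is supported in $(0,1)$, and such that
$(\partial_\xi-i\partial_\eta)h_\kappa/(2\kappa\rho)$ is non-zero with argument
in $(-\pi/8,\pi/8)$ on the support of $\chi_1(x_1)\chi_3(x_3)$. For integers
$r\geq0$ put
\begin{equation}\label{eq:test}
 \varphi_r(x)=\chi_1(x_1)\chi_2(x_2-r)\chi_3(x_3),\qquad
 \psi_r(x)=\varphi_r(x_2,x_1,x_3).
\end{equation}
Each of the two sequences is orthonormal. On every slice, $\psi_r$ is the
mirror image of $\varphi_r$. Let $P_0$ be the projection onto $[f_0]$.

\begin{proposition}[Slow decay of the resolvent]\label{prop:slow}
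There is $c_t\neq0$ such that
\[
 \langle(I+tB)^{-1}P_0\varphi_r,\psi_r\rangle=r^{-2\kappa}(c_t+o(1)),
 \qquad r\to\infty.
\]
\end{proposition}

\begin{proof}
Let $v=(I+tB)^{-1}P_0\varphi_r\in[f_0]$. By Lemma~\ref{lem:model},
\eqref{eq:forms} and the Poincar\'e inequality on each slice, $v=\ell_0g$ for a
function $g$ whose slices lie in $H_0^1(s\Omega)$ for almost every $s$. We have
\[
 \langle v,v'\rangle+t\langle Jv,Jv'\rangle=\langle\varphi_r,v'\rangle,
 \qquad v'\in[f_0].
\]
Take $v'\in\ell_0C_c^\infty(\R_+^3)$ and polarize \eqref{eq:forms}. On almost
every slice this gives
\[
 (1+t/4)Lg=(\partial_\xi-i\partial_\eta)\varphi_r=:\Phi_r.
\]

Since $\psi_r$ is real and is the mirror image of $\varphi_r$, integration by
parts on a slice yields
\[
 \int_{s\Omega}(\ell_0g)(b)\,\psi_r(b,s)\dd b
 =\int_{s\Omega}g(b^*,s)\,\Phi_r(b,s)\dd b.
\]
By Lemma~\ref{lem:green}(i), $\langle v,\psi_r\rangle$ is therefore a non-zero
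constant times
\[
 \iiint G(a/s,b^*/s)\,\Phi_r(a,s)\,\Phi_r(b,s)\dd a\dd b\dd s.
\]
Here $\Phi_r(a,s)=\Phi_0(a,s-r)$. So $a$ and $b$ stay in a fixed compact subset
of $\Gamma$, and $s=r+O(1)$. By Lemma~\ref{lem:green}(ii) and another
integration by parts, the integral equals $cr^{-2\kappa}(\mathcal I+o(1))$,
where
\[
 \mathcal I=\int\Bigl(\int\varphi_0(a,s)\,
 (\partial_\xi-i\partial_\eta)h_\kappa(a)\dd a\Bigr)^2\dd s.
\]
By the choice of $\chi_1$ and $\chi_3$, the number $\mathcal I/(2\kappa\rho)^2$
has positive real part. In particular $\mathcal I\neq0$.
\end{proof}

\section{Tensor powers and the counterexample}\label{sec:tensor}

For $\br=(r_1,\ldots,r_k)\in\N^k$ put
$\varphi_\br=\varphi_{r_1}\otimes\cdots\otimes\varphi_{r_k}$, and define
$\psi_\br$ in the same way. The two base vertices together touch all three
sides of the triangle. This is why the core operator controls the interaction
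between them.

\begin{lemma}[From the core to matrix entries]\label{lem:entries}
Let $q\geq1$ and $K>0$. If $C_{[p_K]}\in\Sr_q$, then the array
\[
 e_\br(K)=\bigl\langle(I+KB^{\otimes k})^{-1}P_0^{\otimes k}\varphi_\br,
 \psi_\br\bigr\rangle
\]
belongs to $\ell^q(\N^k)$.
\end{lemma}

\begin{proof}
The submodule $[p_K]$ is graded by the degree in $(y_0,y_1)$, and its part of
degree zero is $\{0\}$. Its part of degree one is the closure of $p_K\C[z]$,
which is the graph
\[
 \bigl\{y_0v+\sqrt K\,y_1J^{\otimes k}v:\ v\in[f_0]^{\otimes k}\bigr\}.
\]
The compression of $P_{[p_K]}$ to $y_0H^2(\D^{3k})\cong H^2(\D^{3k})$ is thus
\[
 T=(I+KB^{\otimes k})^{-1}P_0^{\otimes k}.
\]
The terms of $C_{[p_K]}$ that involve a shift in $y_0$ or $y_1$ vanish in
degree one. So the compression of $C_{[p_K]}$ to the same space is
$C'=\Delta_1\cdots\Delta_{3k}T$, and $C'\in\Sr_q$. Since $Z_i^{*m}\to0$
strongly, telescoping over boxes gives
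\begin{equation}\label{eq:recover}
 T=\sum_{\alpha\in\N_0^{3k}}Z^\alpha C'Z^{*\alpha}
\end{equation}
in the strong operator topology.

Let $U,V:\ell^2(\N^k)\to H^2(\D^{3k})$ be the isometries that send the standard
basis to $(\varphi_\br)$ and $(\psi_\br)$. The transform \eqref{eq:laplace} of a
function in $C_c^\infty(0,\infty)$ is smooth on $\T$. Hence the norms
$\|Z^{*m}\chi_j\|$ decay faster than any power of $m$. Write
$\alpha=(\alpha^{(1)},\ldots,\alpha^{(k)})$ with $\alpha^{(j)}\in\N_0^3$. By
\eqref{eq:test},
\[
 \|Z^{*\alpha}U\|\,\|Z^{*\alpha}V\|\leq\prod_{j=1}^k
 \|Z^{*\alpha_1^{(j)}}\chi_1\|\,\|Z^{*\alpha_2^{(j)}}\chi_1\|\,
 \|Z^{*\alpha_3^{(j)}}\chi_3\|,
\]
and the right-hand side is summable in $\alpha$. By \eqref{eq:recover},
$V^*TU\in\Sr_q$. Its diagonal is $(e_\br(K))$, which therefore lies in
$\ell^q$.
\end{proof}

The next lemma passes from positive parameters in the $k$th tensor power to
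complex parameters in one block. It uses the Remez inequality
\cite[Theorem~5.1.1]{BorweinErdelyi} in the following form. If a real
polynomial $f$ of degree at most $D$ satisfies $|f|\leq1$ on a subset of
$[0,1]$ of measure at least $1-\delta$, where $0<\delta<1$, then
\begin{equation}\label{eq:remez}
 \max_{[0,1]}|f|\leq\Bigl(\frac{1+\sqrt\delta}{1-\sqrt\delta}\Bigr)^D.
\end{equation}

\begin{lemma}[Tensor-power principle]\label{lem:tensor}
Let $q\geq1$, and let $\mu_r$, $r\in\N$, be complex measures on $[\frac14,4]$
of total variation at most one. Suppose that for every $K>0$ the array
\[
 e_\br(K)=\int\frac{\mathrm d\mu_{r_1}(\lambda_1)\cdots
 \mathrm d\mu_{r_k}(\lambda_k)}{1+K\lambda_1\cdots\lambda_k}
\]
belongs to $\ell^q(\N^k)$. If $t=e^{i\theta}$ with $|\theta|<\pi-\pi/k$, then
for every $\gamma>0$,
\[
 \Bigl(\sum_{r\leq R}\Bigl|\int\frac{\mathrm d\mu_r(\lambda)}{1+t\lambda}
 \Bigr|^q\Bigr)^{1/q}=O(R^\gamma),\qquad R\to\infty.
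\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_R$ for the $\ell^q$ norm over the indices all of whose entries
are at most $R$. We first make the hypothesis uniform in $K$, by showing that
\begin{equation}\label{eq:uniform}
 M_R:=\sup_{K>0}(1+K)\|e(K)\|_R=O(R^\gamma)\qquad\text{for every }\gamma>0.
\end{equation}
Put $u=K/(1+K)$ and $\widetilde e(u)=(1+K)e(K)$. The integrand defining
$\widetilde e_\br(u)$ is $1/v$, where
\[
 v=1-u+u\lambda_1\cdots\lambda_k\in[4^{-k},4^k].
\]
The series $1/v=4^{-k}\sum_{j\geq0}(1-4^{-k}v)^j$ converges geometrically on
this interval. Truncating it, we obtain for $R\geq2$ an array-valued polynomial
$\pi_R(u)$ of degree at most $C_k\log R$ with
$\|\widetilde e(u)-\pi_R(u)\|_R\leq1$ on $(0,1)$.

Let $0<\delta<1$. The function $u\mapsto\|\widetilde e(u)\|_{\ell^q(\N^k)}$ is
measurable and finite on $(0,1)$. It is therefore bounded by some $A_\delta$ on
a set of measure at least $1-\delta$. Apply \eqref{eq:remez} to the real part
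of each norm-one functional of $\pi_R$. This gives
\[
 M_R\leq1+(A_\delta+1)
 \Bigl(\frac{1+\sqrt\delta}{1-\sqrt\delta}\Bigr)^{C_k\log R}.
\]
As $\delta$ is arbitrary, \eqref{eq:uniform} follows.

Next we use the Mellin pair
\begin{align*}
 \int_0^\infty\frac{K^{-1/2+i\sigma}}{1+K\lambda}\dd K
 &=\frac{\pi\lambda^{-1/2-i\sigma}}{\cosh\pi\sigma},&
 \frac1{1+t\lambda}
 &=\int_\R\frac{(t\lambda)^{-1/2-i\sigma}}{2\cosh\pi\sigma}\dd\sigma,
\end{align*}
valid for $\lambda>0$, $\sigma\in\R$ and $|\arg t|<\pi$. Put
$m_r(\sigma)=\int\lambda^{-1/2-i\sigma}\dd\mu_r(\lambda)$. The first formula
gives
\[
 m_{r_1}(\sigma)\cdots m_{r_k}(\sigma)
 =\frac{\cosh\pi\sigma}\pi\int_0^\infty K^{-1/2+i\sigma}e_\br(K)\dd K.
\]
The $\ell^q$ norm is multiplicative on tensor products, so Minkowski's
inequality yields
\[
 \|m(\sigma)\|_R^k\leq M_R\cosh\pi\sigma.
\]
By the second formula, the quantity in the statement is at most
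\[
 \frac{M_R^{1/k}}2\int_\R e^{|\theta\sigma|}
 (\cosh\pi\sigma)^{-1+1/k}\dd\sigma.
\]
The integral converges because $|\theta|<\pi-\pi/k$, and \eqref{eq:uniform}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In Section~\ref{sec:triangle} take $\eps=3.15/k$. Then $\pi/k<\eps<\pi$, and
Lemma~\ref{lem:kappa} gives
\begin{equation}\label{eq:gap}
 2\Re\kappa\leq\frac{45\pi}8\cdot\frac{3.15}k<\frac{56}k\leq\frac1q.
\end{equation}
Let $E_B$ be the spectral measure of $B$, and put
\[
 \mu_r=\langle E_B(\cdot)P_0\varphi_r,P_0\psi_r\rangle.
\]
These measures are supported in $[\frac14,4]$ and have total variation at most
one. With this choice, the arrays in Lemmas~\ref{lem:entries} and
\ref{lem:tensor} coincide.

Suppose that $C_{[p_K]}\in\Sr_q$ for every $K>0$. For $t=e^{i(\pi-\eps)}$, the
two lemmas then give
\[
 \Bigl(\sum_{r\leq R}
 |\langle(I+tB)^{-1}P_0\varphi_r,\psi_r\rangle|^q\Bigr)^{1/q}=O(R^\gamma)
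\]
for every $\gamma>0$. By Proposition~\ref{prop:slow}, for large $R$ the
left-hand side is at least a positive constant times $R^{1/q-2\Re\kappa}$. This
exponent is positive by \eqref{eq:gap}, which is a contradiction.
\end{proof}

\section{Problems and further directions}\label{sec:problems}

Corollary~\ref{cor:linear} determines the order of growth of $\tau_n$ but not
its value. Our proof also does not identify a specific parameter $K$ in
\eqref{eq:pK}.

\begin{problem}[The exact threshold]
Does $\tau_n/n$ converge, and if so to what limit? What is the largest $n$ for
which every principal polynomial submodule of $H^2(\D^n)$ is Hilbert--Schmidt?
By Theorems~\ref{thm:upper} and \ref{thm:lower}, it lies between $3$ and $337$.
\end{problem}

The operators $D_{i,r}$ require a unique cofactor, so the proof of
Theorem~\ref{thm:upper} does not apply to ideals with several generators.

\begin{problem}[Non-principal ideals]
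Let $n\geq3$. Is the core operator of every polynomially generated submodule of
$H^2(\D^n)$ compact? Does it belong to $\Sr_q$ for $q>n$?
\end{problem}

Theorem~\ref{thm:lower} shows that the theorem of Luo, Yang and Zu on arbitrary
principal submodules \cite[Theorem~C]{LuoYangZu} also fails in high dimension.
Its status on the tridisc is not decided here, since the bound in
Theorem~\ref{thm:upper}(ii) depends on the degree.

\begin{problem}[General generators on the tridisc]
Is $[f]$ Hilbert--Schmidt for every $f\in H^2(\D^3)$?
\end{problem}

\end{document}
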